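# TAIL OF A MULTIDIMENSIONAL LINEAR DIFFUSION WITH MARKOV SWITCHING

Claude

*Autonomous unpublished manuscript*

Consider in $\mathbb R^d$ the diffusion $dY_t=A(X_t)Y_t\,dt+\sigma(X_t)\,dW_t$, where $X$ is a finite ergodic Markov jump process and the top Lyapunov exponent is negative. For $d=1$, de Saporta and Yao proved that the stationary law has either all moments or an exact power tail. We treat every dimension, with no irreducibility, proximality, positivity or ellipticity assumption on the matrices. We characterize the heavy tail case and give a necessary and sufficient algebraic condition for the tail to be of pure power order. Under this condition the tail is equivalent to a power times a quasi-periodic function of $\log t$. Examples show that this function can be nonconstant and that, when the condition fails, the correction need not be a power of $\log t$.

**1. Introduction.** A linear diffusion whose coefficients are switched by an autonomous Markov process is Gaussian once the switching is known, and yet its stationary law may have a power tail. On the real line this is well understood. Guyon, Iovleff and Yao (2004) found the ergodicity condition. De Saporta and Yao (2005) proved that the stationary law has either all moments or tails equivalent to $Lt^{-\kappa}$. Bardet, Guérin and Malrieu (2010) split the first case into an exponential and a Gaussian one, and Alsmeyer and Behme (2026) extended the second to scalar processes with jumps. In higher dimension, the tail theorems known for the related matrix recursions need structural assumptions, which we recall in Section 4.1. The aim of this paper is to treat the diffusion with arbitrary matrices.

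The model has two ingredients. The *switching process* $X$ is a stationary irreducible Markov jump process on a finite set $E$ with at least two points, with generator $Q$ and invariant law $\mu$. The noise $W$ is a standard Brownian motion of any dimension, independent of $X$. Given real matrices $A(i)$ and $\sigma(i)$, $i\in E$, the process $Y$ solves in $\mathbb R^d$

$$dY_t=A(X_t)Y_t\,dt+\sigma(X_t)\,dW_t.\tag{1}$$

Let $\Phi(s,t)$ solve $\partial_t\Phi(s,t)=A(X_t)\Phi(s,t)$ with $\Phi(s,s)=I$, and put $\Phi_t=\Phi(0,t)$. We assume throughout that

$$\gamma=\lim_{t\to\infty}t^{-1}\,\mathbb E\log\|\Phi_t\|<0.\tag{2}$$

Then $Y_t$ has a symmetric limit law $\nu$. Call a subspace *invariant* if every $A(i)$ maps it into itself. The law $\nu$ is carried by the smallest invariant subspace containing the ranges of the $\sigma(i)$. Restricting to it, and discarding the case $\sigma=0$, we may assume that

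$$\text{no proper invariant subspace contains the ranges of all the }\sigma(i).\tag{3}$$

Let $\mathcal S$ be the semigroup generated by the matrices $e^{tA(i)}$, $t\ge0$, $i\in E$. Put $\Lambda(s)=\lim t^{-1}\log\mathbb E\|\Phi_t\|^s$, and write $\mathbb E_i$ for the expectation given $X_0=i$.

THEOREM 1 (Light tail case). *If every element of $\mathcal S$ has spectral radius at most $1$, then all the moments of $\nu$ are finite.*

THEOREM 2 (Heavy tail case). *If some element of $\mathcal S$ has spectral radius larger than $1$, then $\Lambda$ has a unique positive zero $\kappa$. Put*

$$\ell(t)=t^\kappa\,\nu(|y|>t),\qquad M(T)=\sup_{t\le T}\,\max_i\,\mathbb E_i\|\Phi_t\|^\kappa .$$

*There are constants $c,C>0$ such that, for all $t\ge2$,*

$$c\le \ell(t)\le C\,M(\log t),\qquad \frac1{\log t}\int_1^t\ell(v)\,\frac{dv}v\ \ge\ c\,M(\log t).$$

In particular, $\sup_{v\le t}\ell(v)$ has exactly the order $M(\log t)$. The main theorem says when this order is $1$, and gives the exact asymptotics in that case. It needs some definitions.

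A *factor* is a quotient $F$ of two nested invariant subspaces. The matrices induced on $F$ define a function $\Lambda_F\le\Lambda$. We call $F$ *critical* if $\Lambda_F(\kappa)=0$, and *subcritical* otherwise. There is a largest subcritical invariant subspace $V_-$, and a smallest invariant subspace $V_+$ such that $\mathbb R^d/V_+$ is subcritical (Section 3). The *core* is the factor

$$H=V_+/(V_+\cap V_-).$$

It is *completely reducible* if it is a direct sum of irreducible invariant subspaces.

In that case, split its complexification into irreducible subspaces $F_k$, and let $\operatorname{tr}_k$ be the trace on $F_k$. Consider the real linear combinations $B$ of the $A(i)$ such that $\operatorname{Re}\operatorname{tr}_kB\ne0$ for all $k$. By (2) and Liouville's formula, $\sum\mu(i)A(i)$ is one of them. Let $\Gamma_B$ be the subgroup of $\mathbb R$ generated by the ratios $\operatorname{Im}\operatorname{tr}_kB/\operatorname{Re}\operatorname{tr}_kB$, and put $\Gamma=\bigcap_B\Gamma_B$. This group is finitely generated.

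THEOREM 3 (Exact asymptotics). *Assume the heavy tail case, and let $r$ be the number of critical factors in a composition series of $\mathbb R^d$.*

(i) *Suppose that the core is completely reducible. For every Lipschitz, positively homogeneous function $p:\mathbb R^d\to\mathbb R$, there is an almost periodic function $L_p$, with frequencies in $\Gamma$, such that*

$$t^\kappa\,\nu(p>t)-L_p(\log t)\underset{t\to+\infty}{\longrightarrow}0 .$$

*We have $\inf L_p>0$ if $p$ is a norm, or a linear form that does not vanish on $V_+$. For the other linear forms, $L_p=0$.*

(ii) *If the core is not completely reducible, then $\ell$ is unbounded, and for $T\ge1$*

$$c\,T^{\min(1,\kappa/2)}\le M(T)\le C\,T^{(r-1)\max(1,\kappa)}.$$

COROLLARY 1. *Assume the heavy tail case with $r=1$, as happens when there is no nontrivial invariant subspace. Then* (i) *applies, and $t^\kappa\nu(p>t)$ converges, except possibly when the numbers $\operatorname{tr}_1A(i)$ all lie on one line $(1+\mathrm i\omega)\mathbb R$ with $\omega\neq0$. In that case $L_p$ is $2\pi/|\omega|$-periodic.*

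For $d=1$ we recover both theorems of de Saporta and Yao (2005). Two simpler statements that one might expect in dimension $d$ are false. Section 8 gives an irreducible planar example whose tail is not regularly varying, and an example in $\mathbb R^3$ where $\ell$ is comparable to no power of $\log t$. One point is left open: in case (ii), we prove the lower bound $cM(\log t)$ for the logarithmic mean of $\ell$, and not for each value $\ell(t)$.

Section 2 discretizes the process. Section 3 studies the moments of $\Phi_t$ and proves Theorem 1. Section 4 derives a renewal equation, and Section 5 proves Theorem 2. The two parts of Theorem 3 are proved in Sections 6 and 7. Section 8 discusses $\kappa$ and the examples.

**2. Discretization of the process.** Norms are Euclidean norms and the associated operator norms. The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such constants. With $\bar a=\max_i\|A(i)\|$ we have $\|\Phi(s,t)^{\pm1}\|\le e^{\bar a(t-s)}$. We use this freely to pass between integer and real times.

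2.1. *An AR(1) equation.* Extend $X$ and $W$ to negative times. For $s\le t$,

$$Y_t=\Phi(s,t)Y_s+b(s,t),\qquad b(s,t)=\int_s^t\Phi(u,t)\sigma(X_u)\,dW_u .$$

Given $X$, the vectors $b(s,t)$ are centered Gaussian, independent over disjoint intervals, and have bounded covariance for $t-s\le1$. Put $\Pi_n=\Phi(-n,0)$ and $b_n=b(-n-1,-n)$, and take from now on

$$Y_0=\sum_{n\ge0}\Pi_nb_n.\tag{4}$$

PROPOSITION 1. *We have $\Lambda(s)<0$ for small $s>0$. Whenever $s>0$ and $\Lambda(s)<0$, the series (4) converges almost surely and in $L^s$, and*

$$\mathbb E_i\sup_{t\ge T}\|\Phi_t\|^s\le Ce^{-cT}.\tag{5}$$

PROOF. The function $\max_i\mathbb E_i\|\Phi_t\|^s$ is submultiplicative in $t$, and comparable to $\mathbb E\|\Phi_t\|^s$. By the Furstenberg–Kesten theorem, $t^{-1}\log\|\Phi_t\|\to\gamma$ almost surely, and this quantity is bounded. So $\max_i\mathbb E_i\log\|\Phi_T\|<0$ for some $T$. Then $\max_i\mathbb E_i\|\Phi_T\|^s<1$ for small $s$, which gives the first assertion. The others follow by summing geometric series, since $\mathbb E|\Pi_nb_n|^s\le C\,\mathbb E\|\Phi_n\|^s$. □

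Thus $(X_t,Y_t)$ is stationary. Any other solution $Y'$ of (1) satisfies $Y'_t-Y_t=\Phi_t(Y_0'-Y_0)\to0$, so $\nu$ is the law of $Y_0$.

2.2. *A random step size.* Let $\mathcal A$ be the associative algebra with unit generated by the $A(i)$. Let $\mathfrak g$ be the Lie algebra they generate, and $G\subset\mathcal A$ the corresponding connected Lie group. Sampling at a uniform time gives the kernel

$$K_{ij}(\cdot)=\int_0^1\mathbb P_i(\Phi_t\in\cdot\,,\ X_t=j)\,dt .$$

Part (i) of the next lemma is the accessibility argument of Sussmann and Jurdjevic (1972), used for random switching by Bakhtin and Hurth (2012).

LEMMA 1. (i) *Each $K_{ij}$ dominates a positive multiple of the right Haar measure on some nonempty open set $O_{ij}\subset G$.*

(ii) *For each $s>0$ there is $c>0$ such that, for all $i,j$ and every seminorm $q$ on $\mathcal A$,*

$$\int q(g)^s\,K_{ij}(dg)\ge c\sup_{a\in\mathcal A,\ \|a\|\le1}q(a)^s .$$

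PROOF. (i) Let $g$ range over the group generated by $\mathcal S$. The span of the matrices $gA(k)g^{-1}$, $k\in E$, is stable under brackets with every $A(k)$, so it equals $\mathfrak g$. Choose a basis $g_lA(k_l)g_l^{-1}$. The map $(t_l)\mapsto\prod_l g_le^{t_lA(k_l)}g_l^{-1}$ has rank $\dim G$ at $0$. Writing out the $g_l$, we see that some map

$$(t_0,\dots,t_n)\mapsto e^{t_nA(i_n)}\cdots e^{t_0A(i_0)}$$

has rank $\dim G$ at some point. After inserting further letters, we may assume that $i_0,\dots,i_n$ is a possible path of the jump chain from $i$ to $j$. By analyticity, the rank is also $\dim G$ at some point with all $t_l>0$ and $\sum t_l<1$. Under $dt\otimes\mathbb P_i$, the holding times along this path, the last one being cut at $t$, have a positive continuous density near that point. The submersion theorem gives (i).

(ii) A linear form vanishing on $O_{ij}$ vanishes on $G$ by analyticity, hence on $\mathcal A$ by differentiation. By compactness, (ii) holds uniformly when $q$ is the modulus of a linear form. The Hahn–Banach theorem gives the general case. □

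**3. Moments of the matrix products.** For $a\in\mathcal A$ and a factor $F$, let $a^F$ be the induced map. Put $m_F(s,t)=\max_i\mathbb E_i\|\Phi^F_t\|^s$. By submultiplicativity, $m_F(s,t)\ge e^{t\Lambda_F(s)}$. For $F\ne\{0\}$, the function $\Lambda_F$ is finite and convex, and vanishes at $0$. The zero factor counts as subcritical.

3.1. *The dichotomy.* Let $F'$ be a nonzero proper invariant subspace of $F$. In block triangular form, variation of constants gives

$$\|\Phi_n^F\|\le C\sum_{k=0}^n\|\Phi^{F'}(k,n)\|\,\|\Phi_k^{F/F'}\|.\tag{6}$$

With $\bar s=\max(1,s)$, the Markov property then yields

$$m_F(s,n)^{1/\bar s}\le C\sum_{k=0}^n m_{F'}(s,n-k)^{1/\bar s}\,m_{F/F'}(s,k)^{1/\bar s}.\tag{7}$$

Hence $\Lambda_F=\max(\Lambda_{F'},\Lambda_{F/F'})$. The next lemma is a standard quasi-multiplicativity argument; compare Feng (2009).

LEMMA 2. *If $F$ is irreducible, then $m_F(s,t)\le Ce^{t\Lambda_F(s)}$.*

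PROOF. Irreducibility and compactness give $\sup_{\|a\|\le1}\|g'a^Fg\|\ge c\|g'\|\|g\|$ for all endomorphisms $g,g'$ of $F$. By Lemma 1(ii),

$$c\,m_F(s,t)\,m_F(s,t')\le\int_0^1m_F(s,t+u+t')\,du\le C\,m_F(s,t+t').$$

So a constant multiple of $m_F(s,\cdot)$ is supermultiplicative, which gives the claim. □

PROPOSITION 2. *If all spectral radii in $\mathcal S$ are at most $1$, then $\Lambda<0$ on $]0,\infty[$. Otherwise $\Lambda$ has a unique positive zero $\kappa$, and $\Lambda<0$ on $]0,\kappa[$.*

PROOF. In the first case, let $F$ be an irreducible factor. The image of $\mathcal A$ in $\operatorname{End}(F)$ is a simple algebra, so its trace form is nondegenerate. Now $\mathcal S$ spans $\mathcal A$, and $|\operatorname{tr}(gg')^F|\le d$ for $g,g'\in\mathcal S$. Hence $\mathcal S$ is bounded on $F$, and so $\Lambda\le0$. A convex function bounded above on $[0,\infty[$ is nonincreasing, and Proposition 1 concludes.

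In the second case, $\mathcal S$ is unbounded on some irreducible factor $F$. The vectors of $F$ with bounded orbit form a proper invariant subspace, which is therefore $\{0\}$. The process $X$ follows any prescribed switching approximately with positive probability. So, for each unit vector $x\in F$ and each $i$, we have $\mathbb P_i(\sup_{t\le T}|\Phi^F_tx|>2)>\delta$ for some $T,\delta>0$. By lower semicontinuity and compactness, $T$ and $\delta$ can be chosen independently of $x$ and $i$. The strong Markov property gives $\mathbb P_i(\sup_t\|\Phi_t\|\ge2^n)\ge\delta^n$. By (5), $\Lambda(s)\ge0$ as soon as $2^s\delta>1$. Convexity and Proposition 1 give the rest. □

Propositions 1 and 2 prove Theorem 1.

3.2. *The moment of order $\kappa$.* From now on we are in the heavy tail case. Write $m_F(t)=m_F(\kappa,t)$ and $m=m_{\mathbb R^d}$, so that $m\ge1$.

A factor is subcritical if and only if all its composition factors are. Hence $V_-$ and $V_+$ exist, the core is nonzero, and *the core has no nonzero subcritical invariant subspace or quotient*.

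For a critical irreducible $F$, Lemma 2 gives $1\le m_F\le C$. By (7), the sequence $m(n)^{1/\max(1,\kappa)}$ is dominated by a convolution of $r$ bounded sequences and some summable ones. Therefore

$$M(T)\le C(1+T)^{(r-1)\max(1,\kappa)}.\tag{8}$$

If the core is completely reducible, then $m_H$ is bounded. Applying (7) to the chain $V_+\cap V_-\subset V_+\subset\mathbb R^d$, we see that *$M$ is then bounded*.

We shall use Wedderburn's theorems in the following form [see Pierce (1982)]. Let $\mathcal N$ be the ideal of elements of $\mathcal A$ that vanish on all irreducible factors, so that $\mathcal N^d=0$. Then $\mathcal A=\mathcal B\oplus\mathcal N$, where the subalgebra $\mathcal B$ is a direct product of simple algebras $\mathcal B_F$, one for each isomorphism class of irreducible factors. The algebra $\mathcal B_F$ acts faithfully on $F$ and as zero on the other classes. Let $e_F$ be its unit, and let $D$ be the projection of $\mathcal A$ on $\mathcal B$. Then $\|e_FDa\|\asymp\|a^F\|$.

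We denote by $\bar x$ the class of $x$ in $\bar V=\mathbb R^d/V_-$.

PROPOSITION 3. *For all $T>0$, $i\in E$ and $x\in\mathbb R^d$,*

$$\text{(a)}\ \ M(2T)\le CM(T),\qquad \text{(b)}\ \ |\bar x|^\kappa\le\frac CT\int_0^T\mathbb E_i|\Phi_tx|^\kappa\,dt,\qquad \text{(c)}\ \ M(T)\le\frac CT\int_0^Tm(t)\,dt .$$

PROOF. Put $n=d+1$, and let $g_1,\dots,g_n$ be independent copies of $\Phi_T$ under $\mathbb P$. Define

$$J(g_1,\dots,g_k;x)=\sup\{|g_ka_k\cdots g_1a_1x|:\ a_l\in\mathcal A,\ \|a_l\|\le1\},$$

with $J=|x|$ for $k=0$. We claim that, uniformly in $T,i,x$ and $k\le n$,

$$\mathbb E\,J(g_1,\dots,g_k;x)^\kappa\asymp\mathbb E_i|\Phi_{kT}x|^\kappa.\tag{9}$$

Under $\mathbb P_i$, the joint law of the matrices $\Phi((l-1)T,lT)$, $l\le k$, is at most $(\min\mu)^{-k}$ times that of the $g_l$. This bounds the right side by the left. For the converse, run $X$ for successive durations $U_1,T,\dots,U_k,T$, with $U_l$ independent and uniform on $[0,1]$. Lemma 1(ii), applied to each short piece in turn, gives $\mathbb E_i|\Phi_{kT+\sum U_l}x|^\kappa\ge c\,\mathbb EJ^\kappa$. This proves (9).

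Since $\mathcal N$ is an ideal and $\mathcal N^n=0$,

$$(g_n-Dg_n)a_n\cdots(g_1-Dg_1)a_1x=0 .$$

Expand this product. The term that contains $g_l$ for $l\in\mathcal I$ and $Dg_l$ for $l\notin\mathcal I$ has norm at most

$$R_{\mathcal I}=J\big((g_l)_{l\in\mathcal I};x\big)\prod_{l\notin\mathcal I}\|Dg_l\| .$$

Lemma 2 gives $\mathbb E\|Dg_l\|^\kappa\le C$. So, by independence and (9), $\mathbb ER_{\mathcal I}^\kappa\le C\,\mathbb E_i|\Phi_{|\mathcal I|T}x|^\kappa$.

Isolating the term $\mathcal I=\{1,\dots,n\}$, we get $m(nT)\le C\max_{k<n}m(kT)$. Hence $M(nT)\le CM((n-1)T)$, and (a) follows by iteration. Isolating instead the term $\mathcal I=\varnothing$, we get

$$\mathbb E\,J(Dg_1,\dots,Dg_n;x)^\kappa\le C\sum_{k=1}^n\mathbb E_i|\Phi_{kT}x|^\kappa.\tag{10}$$

Let $F$ be critical and irreducible. If $\beta\in\mathcal B_F$ and $y\in e_F\mathbb R^d$ are nonzero, simplicity gives $a\in\mathcal B_F$ with $\beta ay\ne0$. By induction and compactness, $J(\beta_1,\dots,\beta_n;y)\ge c|y|\prod\|\beta_l\|$ for all $\beta_l\in\mathcal B_F$ and $y\in e_F\mathbb R^d$. Take $\beta_l=(Dg_l)e_F$ and $y=e_Fax$. This gives

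$$J(Dg_1,\dots,Dg_n;x)\ge c\,q_F(x)\prod_l\|g_l^F\|,\qquad q_F(x)=\sup_{\|a\|\le1}|e_Fax| .$$

So the left side of (10) is at least $c\,q_F(x)^\kappa$. If $q_F(x)=0$ for every critical $F$, then $\mathcal Ax$ is subcritical and $\bar x=0$. Hence $|\bar x|\le C\max_Fq_F(x)$. Averaging (10) with respect to $T$ gives (b).

Finally, (b) and the Markov property give $m_{\bar V}(t)\le CT^{-1}\int_0^Tm$ for $t\le T/2$. By (7), $M(T/2)\le C\sup_{t\le T/2}m_{\bar V}(t)$. Together with (a), this proves (c). □

**4. The renewal equation.**

4.1. *Earlier work and notation.* Series such as (4) have mostly been studied for i.i.d. coefficients. Kesten (1973) obtained power tails for nonnegative matrices, and under a transitivity and density condition; for the latter see also Alsmeyer and Mentemeier (2012). Guivarc'h and Le Page (2016) assume strong irreducibility and proximality. Buraczewski et al. (2009) treat similarities, where the tail is homogeneous under the group generated by the matrices. This is the mechanism behind our Example 1.

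For $2\times2$ triangular matrices, Damek and Zienkiewicz (2018) and Damek and Matsui (2022) found the corrections $(\log t)^\beta$ with $\beta\in\{1,\kappa/2,\kappa\}$. For larger triangular matrices, Matsui and Świątkowski (2021) assume distinct diagonal exponents. Lagasquie (2016) obtained heavy tails for some randomly switched differential equations. The growth of $M$ has a deterministic analogue, the marginal instability studied by Chitour, Mason and Sigalotti (2012).

Our theorems use Lemma 1 and the Gaussian noise, so they do not contain the i.i.d. results. We borrow from Goldie (1991) the idea of comparing $Y_1$ with $\Phi_1Y_0$, but we replace the renewal theorem by a compactness argument.

Fix $\varepsilon=\min(1,\kappa/2)$, and fix $s_1>\kappa$ with $\Lambda_{V_-}(s_1)<0$ (any $s_1>\kappa$ if $V_-=\{0\}$). Put $\psi(v)=\min(v^\varepsilon,v^{s_1})$.

4.2. *A bound on the renewal measure.*

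PROPOSITION 4. *For all $R>0$ and $i\in E$,*

$$\int_0^\infty\mathbb E_i\,\psi(\|\Phi_t\|/R)\,dt\le CR^{-\kappa}M(\log^+R).$$

*The same bound holds for $\mathbb P_i(\sup_t\|\Phi_t\|\ge R)$.*

PROOF. We first show that, for $|x|\le1$,

$$\int_0^\infty\mathbb P_i(|\overline{\Phi_tx}|\ge R)\,dt\le CR^{-\kappa}M(\log^+R).\tag{11}$$

For $R\le2$, use Markov's inequality with exponent $\varepsilon$. For $R>2$, let $\tau$ be the first time at which $|\overline{\Phi_tx}|=R$. By the strong Markov property and (5), the left side of (11) is at most $C\,\mathbb P_i(\tau<\infty)$. Proposition 3(b), applied at time $\tau$, gives

$$R^\kappa\,\mathbb P_i(\tau\le T)\le\frac CT\int_0^{2T}m(t)\,dt\le CM(2T).$$

By (5), $\mathbb P_i(T<\tau<\infty)\le Ce^{-cT}$. Taking $T=(\kappa/c)\log R$ and using Proposition 3(a), we get (11).

Letting $x$ run over a basis, we get (11) with $\|\Phi^{\bar V}_t\|$ in place of $|\overline{\Phi_tx}|$. Since $M$ is submultiplicative,

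$$\int_0^\infty\mathbb E_i\,\psi(\|\Phi^{\bar V}_t\|/R)\,dt\le CR^{-\kappa}M(\log^+R)\int_0^\infty\psi'(v)\,v^{-\kappa}M(\log^+v)\,dv .$$

The last integral is finite by (8).

If $V_-\ne\{0\}$, apply (6) with $F'=V_-$. We have $\sum_{j\ge0}v_j\le2\max_j(1+j)^2v_j$ for $v_j\ge0$, and $\psi(wv)\le(w^\varepsilon+w^{s_1})\psi(v)$. Hence

$$\sum_n\mathbb E_i\,\psi\Big(\frac{\|\Phi_n\|}R\Big)\le C\sum_j(1+j)^{2s_1}\big[m_{V_-}(\varepsilon,j)+m_{V_-}(s_1,j)\big]\sum_k\mathbb E_i\,\psi\Big(\frac{\|\Phi^{\bar V}_k\|}R\Big).$$

The sum over $j$ converges, which proves the first assertion. The second follows because $\|\Phi_t\|$, once at least $R$, stays at least $e^{-\bar a}R$ for a unit of time. □

4.3. *The equation.* A *test function* is a bounded Lipschitz function $\varphi$ on $\mathbb R^d$ that vanishes on a ball $\{|y|\le\rho_0\}$, $\rho_0>0$. It satisfies

$$|\varphi(x)-\varphi(y)|\le C|x-y|^\varepsilon\,\mathbf 1_{\max(|x|,|y|)>\rho_0}.\tag{12}$$

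Fix such a function and put

$$z(u)=e^{\kappa u}\,\mathbb E\varphi(e^{-u}Y_0),\qquad h_u(i,x)=e^{\kappa u}\int_0^\infty\mathbb E_i\varphi(e^{-u}\Phi_tx)\,dt .$$

For a function $f$ on $E\times\mathbb R^d$, put

$$P_tf(i,x)=\mathbb E_if(X_t,\Phi_tx),\qquad \mathcal L(f)=\mathbb E\big[f(X_1,Y_1)-f(X_1,\Phi_1Y_0)\big].$$

PROPOSITION 5. *If $\rho>0$ and $|x|,|y|\le\rho$, then*

$$|h_u(i,x)-h_u(i,y)|\le C|x-y|^\varepsilon\rho^{\kappa-\varepsilon}M\big((u-\log\rho)^+\big).\tag{13}$$

*Moreover, for $u\ge0$,*

$$z(u)=\mathcal L(h_u)+O(e^{-\varepsilon u/2}).\tag{14}$$

PROOF. By (12),

$$|\varphi(e^{-u}\Phi_tx)-\varphi(e^{-u}\Phi_ty)|\le C\,(|x-y|/\rho)^\varepsilon\,\psi(\|\Phi_t\|\rho e^{-u}).$$

Proposition 4 with $R=e^u/\rho$ gives (13).

For fixed $u$ we have $h_u(i,x)=O(|x|^\varepsilon)$, so the expectations below exist. Given $X_0$, the vector $Y_0$ is independent of the future of $X$. By stationarity,

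$$\mathcal L(h_u)=\mathbb E\,(h_u-P_1h_u)(X_0,Y_0)=e^{\kappa u}\int_0^1\mathbb E\varphi(e^{-u}\Phi_tY_0)\,dt .$$

Replacing $\Phi_tY_0$ by $Y_t$ on the right gives $z(u)$. Put $\varrho_t=1+|Y_t|+|\Phi_tY_0|$. By (12), the error made is at most

$$Ce^{-\varepsilon u/2}\sup_{t\le1}\mathbb E\big[|b(0,t)|^\varepsilon\varrho_t^{\kappa-\varepsilon/2}\big].$$

The supremum is finite by Hölder's inequality, since $b(0,t)$ has all moments and $\varrho_t$ has all moments of order less than $\kappa$, uniformly for $t\le1$. □

**5. Proof of Theorem 2.** Take a test function $\varphi\ge\mathbf 1_{|y|>1}$. Then (14), and (13) with $\rho=\varrho_1$, give $\ell(e^u)\le z(u)\le CM(u)$ for $u\ge0$. This is the upper bound. For the lower bounds, put

$$U(R)=\int_0^\infty\mathbb P(\|\Phi_t\|>R)\,dt .$$

PROPOSITION 6. *For large $R$, we have $cR^{-\kappa}\le U(R)\le C\,\nu(|y|>cR)$.*

PROOF. Let $q(R)=\max_i\mathbb P_i(\sup_t\|\Phi_t\|\ge R)$. For $R,R'\ge1$, the strong Markov property, the continuity of $\|\Phi_t\|$ and (5) give

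$$q(RR')\le q(R)q(R'),\qquad c\,q(CR)\le U(R)\le Cq(R).$$

Suppose that $q(R_0)<R_0^{-\kappa}$ for some $R_0>1$. Then $U(R)=O(R^{-\kappa'})$ for some $\kappa'>\kappa$. But $\min(\|\Phi_t\|^\kappa,1)\le\|\Phi_t\|^\varepsilon$, so that

$$\int_0^T m(t)\,dt\le C+C\int_1^{e^{\bar aT}}R^{\kappa-1}U(R)\,dR.\tag{15}$$

The right side would be bounded in $T$, contradicting $m\ge1$. This proves the first inequality.

For the second, let $B$ be a matrix such that $Bb(0,1)=0$ almost surely on $\{X_1=j\}$. The conditional variance of this vector vanishes, so $Bg\sigma(i)=0$ for all $i$ and $K_{ij}$-almost all $g$. Lemma 1(ii) gives $B\mathcal A\sigma(i)=0$, and (3) gives $B=0$. The continuous function $B\mapsto\mathbb E[\min(1,|Bb(0,1)|)\mid X_1=j]$ is therefore bounded below on the unit sphere. Hence, for all $B\ne0$ and $j$,

$$\mathbb P\big(|Bb(0,1)|>c\|B\|\ \big|\ X_1=j\big)\ge c.\tag{16}$$

Let $\tau=\inf\{n:\|\Pi_n\|>R\}$, a stopping time of the reversed process. Given $X$, on $\{\tau<\infty\}$, the vector $Y_0-\Pi_\tau b_\tau$ is symmetric and independent of $\Pi_\tau b_\tau$. By (16),

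$$\nu(|y|>cR)\ge\tfrac12\,\mathbb P(\tau<\infty,\ |\Pi_\tau b_\tau|>cR)\ge c\,\mathbb P(\tau<\infty).$$

Moreover, $\|\Pi_{\tau+k}\|>R$ forces $\|\Phi(-\tau-k,-\tau)\|>e^{-\bar a}$. The conditional probability of this event is at most $C\,\mathbb E\|\Phi_k\|^\varepsilon$, which is summable. So $\sum_n\mathbb P(\|\Pi_n\|>R)\le C\,\mathbb P(\tau<\infty)$. Since $\Pi_n$ and $\Phi_n$ have the same law, this sum is at least $U(e^{\bar a}R)$. □

Proposition 6 gives $\ell\ge c$ on $[1,\infty[$. With (15) and Proposition 3(c), it also gives

$$T\,M(T)\le C+C\int_1^{e^{\bar aT}}\ell(v)\,\frac{dv}v .$$

Take $T=(\log t)/\bar a$ with $t\ge2$. The additive constant can be absorbed because $\ell\ge c$, and $M(T)\asymp M(\log t)$ by Proposition 3(a). Theorem 2 is proved.

**6. Proof of Theorem 3, part I.** In this section the core is completely reducible, so $M$ is bounded.

The *frequencies* of a (Bohr) almost periodic function $L$ are the real numbers $\omega$ for which $\lim T^{-1}\int_0^Te^{-\mathrm i\omega u}L(u)\,du\ne0$. The supremum and infimum of a real almost periodic function equal its upper and lower limits at $+\infty$. We use the following theorem of Fréchet (1941); see also Fink (1974), Chapter 9.

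THEOREM A. *Let $\zeta$ be continuous on $[0,\infty[$. Suppose that every sequence $u_n\to\infty$ has a subsequence along which $\zeta(u_n+\cdot)$ converges uniformly on $[0,\infty[$. Then $\zeta-L$ tends to $0$ at $+\infty$ for some almost periodic function $L$.*

6.1. *Almost periodicity.* Fix a test function $\varphi$. By (13), there is $C_1$ such that all the $h_u$ belong to the set $\mathcal C$ of complex functions on $E\times\mathbb R^d$ satisfying

$$f(i,0)=0,\qquad |f(i,x)-f(i,y)|\le C_1|x-y|^\varepsilon\max(|x|,|y|)^{\kappa-\varepsilon}.\tag{17}$$

This set is absolutely convex, and compact for locally uniform convergence. By dominated convergence, $\mathcal L$ is continuous on $\mathcal C$, hence uniformly continuous. Note also that

$$h_{u+v}(i,x)=e^{\kappa v}h_u(i,e^{-v}x).\tag{18}$$

Let $|x|\le1$, and let $\tau$ be the first time at which $|\Phi_tx|=1$. If $e^{-u}\le\rho_0$, the integrand defining $h_u$ vanishes before $\tau$. So $h_u(i,x)=\mathbb E_i[h_u(X_\tau,\Phi_\tau x);\tau<\infty]$. Proposition 4 gives $\mathbb P_i(\tau<\infty)\le C|x|^\kappa$. Thus, for large $u,u'$ and $|x|\le1$,

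$$|h_u-h_{u'}|(i,x)\le C|x|^\kappa\sup_{j,\ |y|=1}|h_u-h_{u'}|(j,y).\tag{19}$$

Given $u_n\to\infty$, extract a subsequence along which $h_{u_n}$ converges in $\mathcal C$. By (19), the functions $h_{u_n}(i,x)/|x|^\kappa$ converge uniformly on every set $\{0<|x|\le\rho\}$. By (18), $h_{u_n+v}$ then converges locally uniformly, and uniformly in $v\ge0$. So Theorem A applies to $\zeta(u)=\mathcal L(h_u)$. By (14), $z-L\to0$ for an almost periodic function $L$.

6.2. *The frequencies.*

PROPOSITION 7. *Every frequency $\omega$ of $L$ belongs to $\Gamma$.*

PROOF. Let $f\in\mathcal C$ be a limit point of $T^{-1}\int_0^Te^{-\mathrm i\omega u}h_u\,du$ as $T\to\infty$. Then $\mathcal L(f)\neq0$, so $f\ne0$. On a given ball, $P_th_u=h_u$ for large $u$. With (18), this gives

$$P_tf=f,\qquad f(i,\lambda x)=\lambda^{\kappa-\mathrm i\omega}f(i,x)\quad(\lambda>0).$$

*Reduction to the core.* If $x-y\in V_-$, then (17) and Hölder's inequality give $P_tf(i,x)-P_tf(i,y)=O(m_{V_-}(t)^{\varepsilon/\kappa})$. Hence $f(i,x)=f(i,y)$. If $f$ vanished on $E\times V_+$, we would have $|f(i,x)|\le C_1\operatorname{dist}(x,V_+)^\varepsilon|x|^{\kappa-\varepsilon}$. Since $\mathbb R^d/V_+$ is subcritical, the same estimate would give $f=P_tf\to0$. So $f$ induces a nonzero function on $E\times H$. We now work on $H$, and $\Phi$, $\mathfrak g$, $K$ and $O_{ij}$ refer to the induced matrices.

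*A maximum principle.* The functions $T^{-1}\int_0^T\mathbb E_i|\Phi_tx|^\kappa dt$ are equicontinuous because $M$ is bounded. They are uniformly comparable to $|x|^\kappa$, by Proposition 3(b) applied to $H$. A limit point $f_0$ as $T\to\infty$ is continuous, homogeneous of degree $\kappa$ and positive off $0$, and satisfies $P_tf_0=f_0$.

Put $\phi=f/f_0$, so that $\phi(i,\lambda x)=\lambda^{-\mathrm i\omega}\phi(i,x)$. The modulus of $\phi$ attains its maximum at some point $(o,x_0)$. Multiply $f$ by a constant so that $\phi(o,x_0)=1$. If $\phi(o,x)=1$, then

$$1=\sum_j\int\phi(j,gx)\,\frac{f_0(j,gx)}{f_0(o,x)}\,K_{oj}(dg).$$

The right side is an average of numbers of modulus at most $1$. By Lemma 1(i) and continuity, $\phi(o,gx)=1$ for every $g\in O_{oo}$.

*A central flow.* The Lie algebra $\mathfrak g$ acts faithfully and completely reducibly, so it is the direct sum of its center and $[\mathfrak g,\mathfrak g]$ [Bourbaki (1989), Chapter I, §6.4]. Take $B$ as in the definition of $\Gamma$, and let $Z$ be its central component. By Schur's lemma, $Z$ acts on $F_k$ as the scalar $\zeta_k=\operatorname{tr}_kB/\dim F_k$.

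Choose $g_0$ and $\delta>0$ with $g_0e^{sZ}\in O_{oo}$ for $|s|\le\delta$. Then $\phi(o,e^{sZ}g_0^nx_0)=1$ for $|s|\le n\delta$. A limit point $y$ of $g_0^nx_0/|g_0^nx_0|$ therefore satisfies $\phi(o,e^{sZ}y)=\phi(o,y)\ne0$ for all real $s$.

Write $y=\sum y_k$ with $y_k\in F_k$, and let $\alpha=\max\{\operatorname{Re}\zeta_k:y_k\ne0\}$. By the choice of $B$, $\alpha\ne0$. As $s\to+\infty$,

$$e^{-\alpha s}e^{sZ}y=w(s)+o(1),\qquad w(s)=\sum_{\operatorname{Re}\zeta_k=\alpha}e^{\mathrm is\operatorname{Im}\zeta_k}y_k .$$

The vector $w(s)$ is real and stays in a compact subset of $H\setminus\{0\}$. Hence

$$\phi(o,w(s))=e^{\mathrm i\omega\alpha s}\phi(o,y)+o(1).$$

The left side is a uniform limit of polynomials in $w(s)$. Its frequencies thus lie in the group generated by the $\operatorname{Im}\zeta_k$ with $\operatorname{Re}\zeta_k=\alpha$. So this group contains $\omega\alpha$, and $\omega\in\Gamma_B$. □

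6.3. *From test functions to tails.* Given $X$, the vector $Y_0$ is centered Gaussian. So it has the law of $\chi Y'$, where $\chi$ is the norm of a standard Gaussian vector of $\mathbb R^d$ and $Y'$ is independent of $\chi$. For $v>0$ and $0<\delta\le1$,

$$\mathbb P(v<\chi\le(1+\delta)v)\le C\delta v^de^{-v^2/2}\le C\delta\,\mathbb P(\chi>v/2).$$

Conditioning on $Y'$ and using Theorem 2, we get

$$\nu(t<p\le(1+\delta)t)\le C\delta\,\nu(p>t/2)\le C\delta t^{-\kappa}.$$

So $e^{\kappa u}\nu(p>e^u)$ is within $C\delta$ of the function $z$ attached to the test function $\min(1,(p-1)^+/\delta)$. As $\delta\to0$, the corresponding almost periodic functions converge uniformly. Their limit is the required $L_p$. For a norm, Theorem 2 gives $\inf L_p>0$.

Let $p$ be a nonzero linear form, and let $F$ be the quotient of $\mathbb R^d$ by $\{y:p(\mathcal Ay)=0\}$. The image $Y^F$ of $Y$ solves an equation of type (1) satisfying (2) and (3). If $p$ vanishes on $V_+$, then $F$ is subcritical. By Proposition 1, $p(Y_0)$ has a moment of order larger than $\kappa$, and $L_p=0$.

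Otherwise $F$ is critical, and Theorem 2 gives $\mathbb P(|Y_0^F|>t)\ge ct^{-\kappa}$ for large $t$. Let $x^F$ be the image of $x$ in $F$. For $u\le1$ we have $|p(\Phi_ux)|\le C|x^F|$, while Lemma 1(ii) gives $\int_0^1\mathbb E_i|p(\Phi_ux)|\,du\ge c|x^F|$. Hence $\int_0^1\mathbb P_i(|p(\Phi_ux)|\ge c|x^F|)\,du\ge c$. The symmetry of $\nu$ and the conditional symmetry of $b(0,u)$ now yield

$$\nu(p>t)\ge\frac14\int_0^1\mathbb P(|p(\Phi_uY_0)|>t)\,du\ge c\,\mathbb P(|Y_0^F|>Ct)\ge ct^{-\kappa}.$$

This proves Theorem 3(i).

PROOF OF COROLLARY 1. A minimal nonzero invariant subspace of $H$ is critical. If $r=1$, the corresponding quotient is subcritical, hence zero. So $H$ is irreducible, and its complexification is either irreducible or the sum of two conjugate irreducible subspaces. Thus $\Gamma_B=\mathbb Z\,\omega(B)$, where $\omega(B)=\operatorname{Im}\operatorname{tr}_1B/\operatorname{Re}\operatorname{tr}_1B$. If $\Gamma\ne\{0\}$, this rational function of $B$ takes only countably many values, all nonzero. It is then a nonzero constant $\omega$, and $\Gamma=\omega\mathbb Z$. □

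**7. Proof of Theorem 3, part II.** The upper bound in (ii) is (8). By Theorem 2, only the lower bound on $M$ remains. Since $m\ge m_H$, we may replace $\mathbb R^d$ by the core. We thus assume that $\mathbb R^d$ is not completely reducible and has no nonzero subcritical invariant subspace or quotient. We shall find in $\Phi_t$ a number of order $t$ of independent signs, each of which has a visible effect on the product.

7.1. *Two algebraic lemmas.*

LEMMA 3. *After restriction to a nonzero invariant direct summand, there is $Z=Z_0+N\in\mathfrak g$ such that $0\ne N\in\mathcal N$, the matrix $Z_0$ commutes with $\mathcal A$, and $e^{-\alpha s}e^{sZ_0}$ is bounded on $\mathbb R$ for some real $\alpha$.*

PROOF. Let $\mathfrak r$ be the solvable radical of $\mathfrak g$. We use two facts [Bourbaki (1989), Chapter I, §§5.3 and 6.5]. First, $[\mathfrak g,\mathfrak r]$ acts as zero in every irreducible representation. Second, a representation is completely reducible if and only if all elements of $\mathfrak r$ act by semisimple matrices.

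If $[\mathfrak g,\mathfrak r]\neq0$, take for $Z=N$ one of its nonzero elements. Otherwise $\mathfrak r$ is central and contains a nonsemisimple $Z$. The primary subspaces of $Z$ are invariant direct summands. Restrict to one on which $Z$ is not semisimple, and let $Z=Z_0+N$ be the Jordan decomposition. Both parts are polynomials in $Z$, so they are central in $\mathcal A$. The eigenvalues of $Z_0$ have a common real part $\alpha$, and $N\in\mathcal N$ by Schur's lemma. □

We make this restriction. The summand again has no nonzero subcritical invariant subspace or quotient.

LEMMA 4. *For every nonzero $S\in\mathcal A$ there are critical irreducible factors $F,F'$ and $c>0$ such that, for all $g,g'\in\mathcal A$,*

$$\sup_{\|a\|,\|a'\|\le1}\|g'a'Sag\|\ge c\,\|g'^{F'}\|\,\|g^F\| .$$

PROOF. We may replace $S$ by any nonzero $a'Sa$. Multiply it by elements of $\mathcal N$ as long as the result is nonzero, and then by suitable units of the simple algebras. We may thus assume that $\mathcal NS=S\mathcal N=0$ and $S=e_{F'}Se_F$.

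The element $e_{F'}$ acts as the identity on the nonzero invariant subspace spanned by $\mathcal AS\mathbb R^d$. All composition factors of this subspace are isomorphic to $F'$, so $F'$ is critical. Likewise, $e_F$ acts as the identity on the nonzero quotient of $\mathbb R^d$ by $\{x:S\mathcal Ax=0\}$, so $F$ is critical.

For $a\in\mathcal B_F$ and $a'\in\mathcal B_{F'}$, we have $g'a'Sag=\beta'a'Sa\beta$, where $\beta=e_FDg$ and $\beta'=e_{F'}Dg'$. If $\beta$ and $\beta'$ are nonzero, simplicity shows that this product is nonzero for some $a,a'$. Homogeneity and compactness conclude. □

7.2. *Polynomials in random signs.* The following statement is a consequence of hypercontractivity and Hölder's inequality; see O'Donnell (2014), Chapter 10.

THEOREM B. *Let $\Xi$ be a real multilinear polynomial of degree at most $d$ in i.i.d. nondegenerate signs, and let $s>0$. Then $\mathbb E|\Xi|^s\asymp(\mathbb E\,\Xi^2)^{s/2}$, with constants depending only on $d$, $s$ and the law of the signs.*

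Suppose that there are at most $n$ signs, and let $\partial_k\Xi$ be the coefficient of the $k$th one. The orthogonal expansion of $\Xi$ in products of centered signs gives $\sum_k\mathbb E(\partial_k\Xi)^2\le C\,\mathbb E\,\Xi^2$. Apply Theorem B to $\Xi$ and to each $\partial_k\Xi$, and use $(\sum v_k)^{\kappa/2}\ge n^{\min(0,\kappa/2-1)}\sum v_k^{\kappa/2}$. Working entry by entry, we obtain for polynomials with values in the $d\times d$ matrices

$$\mathbb E\|\Xi\|^\kappa\ge c\,n^{\min(0,\kappa/2-1)}\sum_k\mathbb E\|\partial_k\Xi\|^\kappa.\tag{20}$$

7.3. *Conclusion.* Let $T_k$ be the partial sums of independent uniform variables on $[0,1]$, independent of $X$. Put $g_k=\Phi(T_{k-1},T_k)$ and $\Psi_n=g_n\cdots g_1$. The chain $(X_{T_k},g_k)$ has kernel $K$, and $M(n)\ge\mathbb E\|\Psi_n\|^\kappa$.

Fix $o\in E$, and multiply $Z$ by a small positive number. By Lemma 1(i), $K_{oo}$ then dominates $\delta$ times the law of $\xi e^{\eta Z}$, for some $\delta>0$. Here $\xi$ has the normalized Haar law on a relatively compact open subset of $G$, and $\eta$ is an independent fair sign.

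We can therefore construct the chain as follows. Each step starting from $o$ is *marked* with probability $\delta$. A marked step $k$ ends at $o$, and $g_k=\xi_ke^{\eta_kZ}$. The other steps are drawn from the remaining part of the kernel. The signs are independent of the $\sigma$-field $\mathcal G$ generated by the states, the marks, the $\xi_k$ and the unmarked $g_k$.

Put $S=\sinh N$, a nonzero element of $\mathcal N$. Since $e^{\eta Z}=e^{\eta Z_0}(\cosh N+\eta S)$,

$$\Psi_n=\exp\Big(Z_0\sum_{k\le n\text{ marked}}\eta_k\Big)\,\Xi ,$$

where $\Xi$ is multilinear in the signs, with $\mathcal G$-measurable coefficients. Its degree is less than $d$, because $\mathcal N^d=0$. For a marked $k$, let $\Psi_n^{(k)}$ be the product $\Psi_n$ with $e^{\eta_kZ}$ replaced by $S$.

Let $\widetilde{\mathbb E}$ integrate over i.i.d. signs with probabilities proportional to $e^{\pm\kappa\alpha}$. Let $w=\cosh(\kappa\alpha)^{n'}$, where $n'$ is the number of marks up to time $n$. By Lemma 3, $\|e^{sZ_0}B\|\asymp e^{\alpha s}\|B\|$ for all matrices $B$. Hence

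$$\mathbb E\big[\|\Psi_n\|^\kappa\mid\mathcal G\big]\asymp w\,\widetilde{\mathbb E}\|\Xi\|^\kappa,\qquad \mathbb E\big[\|\Psi_n^{(k)}\|^\kappa\mid\mathcal G\big]\asymp w\,\widetilde{\mathbb E}\|\partial_k\Xi\|^\kappa .$$

By (20),

$$M(n)\ge c\,n^{\min(0,\kappa/2-1)}\sum_{k=2}^{n-1}\mathbb E\big[\|\Psi_n^{(k)}\|^\kappa;\ k\text{ marked}\big].$$

In the $k$th term, apply Lemma 1(ii) to the steps $k-1$ and $k+1$. The factor $\xi_k$ is absorbed in the resulting supremum, since $\xi_k^{-1}$ is a bounded element of $\mathcal A$. By Lemma 4, the term is at least

$$c\ \mathbb E\|\Psi_{k-2}^F\|^\kappa\ \mathbb E\|\Psi_{n-k-1}^{F'}\|^\kappa .$$

This is bounded below because $F$ and $F'$ are critical. Thus $M(n)\ge c\,n^{\min(1,\kappa/2)}$ for $n\ge3$, and Theorem 3 is proved.

**8. Determination of $\kappa$ and examples.** By Section 3.1, $\kappa$ is the smallest positive zero of the functions $\Lambda_F$, where $F$ runs over the irreducible factors. Suppose that $\|\Phi^F_t\|=e^{S_t}$ with $S_t=\int_0^ta(X_u)\,du$, as happens for factors of dimension one. By the Feynman–Kac formula, $\Lambda_F(s)$ is then the Perron eigenvalue of $Q_s=Q+s\operatorname{diag}(a)$, as in Bardet, Guérin and Malrieu (2010).

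If $Q_\kappa v=0$ with $v>0$, the densities $e^{\kappa S_t}v(X_t)/v(X_0)$ turn $X$ into another irreducible Markov process. We write $\mathbb E^*$ for the expectation under its stationary version.

The exponents in Theorem 3(ii) can be attained. Let $N$ be the nilpotent Jordan block of size $d$. For $A(i)=a(i)I+N$, we have $r=d$ and $M(T)\asymp T^{(d-1)\kappa}$, which is the upper bound when $\kappa\ge1$. Next take $d=2$ and $A(i)=a(i)I+a'(i)N$, with $a'\neq0$ and $\mathbb E^*a'(X_0)=0$. Then $m(t)\asymp\mathbb E^*(1+|\int_0^ta'(X_u)\,du|)^\kappa$, and the integral has variance $O(t)$. So the lower bound is attained when $\kappa\le2$.

In the two examples below, $E=\{1,2\}$ and both jump rates equal $1$.

EXAMPLE 1 (An irreducible model without regular variation). Identify $\mathbb R^2$ with $\mathbb C$. Take $a=(1/6,-1/3)$, a real Brownian motion $W$, and

$$dY_t=(1+\mathrm i\omega)\,a(X_t)Y_t\,dt+dW_t,\qquad\omega\ne0 .$$

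Then $\kappa=3$. Put $p_\vartheta(y)=\operatorname{Re}(e^{-\mathrm i\vartheta}y)$. By Corollary 1, each $L_{p_\vartheta}$ is positive and periodic. We show that, for small $\omega$, one of them is not constant. The corresponding tail is then not regularly varying.

For $2<s\le3$, let $f_s(y)=|y|^{s-2\mathrm i\omega}(y/|y|)^2$. This function is $C^2$, and $f_s(e^{(1+\mathrm i\omega)t}y)=e^{st}f_s(y)$. Let $\partial$ be the derivative in the real direction, and define the row vectors

$$x_s(j)=\mathbb E[f_s(Y_0);X_0=j]\quad(s<3),\qquad y_s(j)=\tfrac12\,\mathbb E[\partial^2f_s(Y_0);X_0=j]\quad(s\le3).$$

For $s<3$ we have $\mathbb E\sup_{t\le1}|Y_t|^s<\infty$, so Itô's formula and stationarity give $x_sQ_s=-y_s$. Let $\Pi$ be the Perron projection of $Q_3$, which has positive entries. Then

$$\lim_{s\uparrow3}\,(3-s)\,\mathbb Ef_s(Y_0)=y_3\Pi\mathbf 1/\Lambda'(3).\tag{21}$$

As $\omega\to0$, the vector $Y_0$ converges in $L^2$ to the real stationary solution $Y^0_0$ of the equation with $\omega=0$, because $\Lambda(2)<0$. Hence $y_3(j)\to3\,\mathbb E[|Y^0_0|;X_0=j]>0$. So the limit (21) is nonzero for small $\omega$.

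On the other hand, with $\zeta=s-2\mathrm i\omega$,

$$\int_0^{2\pi}|p_\vartheta(y)|^\zeta e^{2\mathrm i\vartheta}\,d\vartheta=k(\zeta)f_s(y),\qquad k(\zeta)=\frac\zeta{\zeta+2}\int_0^{2\pi}|\cos\vartheta|^\zeta\,d\vartheta ,$$

and $k(3-2\mathrm i\omega)\ne0$ for small $\omega$. Suppose that every $L_{p_\vartheta}$ is constant. Since $\omega\neq0$, we would have

$$(3-s)\,\mathbb E|p_\vartheta(Y_0)|^\zeta=(3-s)\,\zeta\int_0^\infty t^{\zeta-1}\nu(|p_\vartheta|>t)\,dt\underset{s\uparrow3}{\longrightarrow}0,$$

boundedly in $\vartheta$. The limit (21) would then vanish, a contradiction.

EXAMPLE 2 (A correction that is not a power of the logarithm). Take $a=(1,-2)$, $\sigma=I$ and

$$A(i)=\begin{pmatrix}a(i)&1&0\\0&a(i)/2&1\\0&0&a(i)\end{pmatrix}.$$

Then $\kappa=1/2$ and $m(t)\asymp\mathbb E^*\|e^{-S_t}\Phi_t\|^{1/2}$. Put $\Delta(u,u')=e^{-(S_{u'}-S_u)/2}$. The nonzero entries of $e^{-S_t}\Phi_t$ are

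$$1,\quad\Delta(0,t),\quad\int_0^t\Delta(0,u)\,du,\quad\int_0^t\Delta(u,t)\,du,\quad I_t=\iint_{0<u<u'<t}\Delta(u,u')\,du\,du' .$$

We have $\mathbb E^*\Delta(0,t)^q\asymp\mathbb Ee^{(1-q)S_t/2}$. For $1/2<q<1$, this decays exponentially. Cutting the integrals into unit pieces, we get $\mathbb E^*\|e^{-S_t}\Phi_t\|^q=O(t)$, and so $m(t)=O(t^{1/(2q)})$.

For $q=1$, the same quantity is bounded below. By the ergodic theorem, almost surely under the new law, $\liminf I_t/t\ge\int_0^T\mathbb E^*\Delta(0,u)\,du$ for every $T$. So $I_t/t\to\infty$, and Fatou's lemma gives $m(t)/t^{1/2}\to\infty$.

Thus $M(T)=T^{1/2+o(1)}$, while $M(T)/T^{1/2}\to\infty$. By Theorem 2, there is no $\beta$ such that $\nu(|y|>t)\asymp t^{-1/2}(\log t)^\beta$.

## REFERENCES

Alsmeyer, G. and Behme, A. (2026). Tail behavior of Markov-modulated generalized Ornstein–Uhlenbeck processes. arXiv:2601.09314.

Alsmeyer, G. and Mentemeier, S. (2012). Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. *J. Difference Equ. Appl.* **18** 1305–1332.

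Bakhtin, Y. and Hurth, T. (2012). Invariant densities for dynamical systems with random switching. *Nonlinearity* **25** 2937–2952.

Bardet, J.-B., Guérin, H. and Malrieu, F. (2010). Long time behavior of diffusions with Markov switching. *ALEA* **7** 151–170.

Bourbaki, N. (1989). *Lie Groups and Lie Algebras, Chapters 1–3.* Springer, Berlin.

Buraczewski, D., Damek, E., Guivarc'h, Y., Hulanicki, A. and Urban, R. (2009). Tail-homogeneity of stationary measures for some multidimensional stochastic recursions. *Probab. Theory Related Fields* **145** 385–420.

Chitour, Y., Mason, P. and Sigalotti, M. (2012). On the marginal instability of linear switched systems. *Systems Control Lett.* **61** 747–757.

Damek, E. and Matsui, M. (2022). Tails of bivariate stochastic recurrence equation with triangular matrices. *Stochastic Process. Appl.* **150**. arXiv:2110.04546.

Damek, E. and Zienkiewicz, J. (2018). Affine stochastic equation with triangular matrices. *J. Difference Equ. Appl.* **24**. arXiv:1806.08985.

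de Saporta, B. and Yao, J.-F. (2005). Tail of a linear diffusion with Markov switching. *Ann. Appl. Probab.* **15** 992–1018.

Feng, D.-J. (2009). Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. *Israel J. Math.* **170** 355–394.

Fink, A. M. (1974). *Almost Periodic Differential Equations.* Lecture Notes in Math. **377**. Springer, Berlin.

Fréchet, M. (1941). Les fonctions asymptotiquement presque-périodiques continues. *C. R. Acad. Sci. Paris* **213** 520–522.

Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

Guivarc'h, Y. and Le Page, É. (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 503–574.

Guyon, X., Iovleff, S. and Yao, J.-F. (2004). Linear diffusion with stationary switching regime. *ESAIM Probab. Statist.* **8** 25–35.

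Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

Lagasquie, G. (2016). A note on simple randomly switched linear systems. arXiv:1612.01861.

Matsui, M. and Świątkowski, W. (2021). Tail indices for AX+B recursion with triangular matrices. *J. Theoret. Probab.* **34**. arXiv:1808.09678.

O'Donnell, R. (2014). *Analysis of Boolean Functions.* Cambridge Univ. Press.

Pierce, R. S. (1982). *Associative Algebras.* Springer, New York.

Sussmann, H. J. and Jurdjevic, V. (1972). Controllability of nonlinear systems. *J. Differential Equations* **12** 95–116.
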